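# Two-Scale Energy Relaxation in Dipole-Conserving Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear hydrodynamics assigns a subdiffusive charge mode and a diffusive pure energy mode to a chain that conserves charge, dipole moment and energy. We show that this description of the energy is incomplete at leading order. For finite-range quantum Hamiltonians at infinite temperature, we prove an inequality that ties the relaxation of the two modes together. In the dipole-conserving Bose-Hubbard chain, it implies that charge subdiffusion forces the integrated relaxation time of an energy wave to grow at least as $k^{-3}$, up to logarithms, instead of $k^{-2}$. We then solve a classical stochastic chain with the same conservation laws. Its energy profile is the sum of a Gaussian of width $t^{1/2}$ and a non-Gaussian peak of width $t^{1/4}$ and comparable height, and the power $k^{-3}$ is attained. The solution gives the exact diffusion matrix and disproves a proposed Onsager relation.

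## I. Introduction

The late-time dynamics of a thermalizing many-body system is set by its conservation laws. A much-studied example is a charge whose dipole moment is conserved. This constraint can fragment the Hilbert space [2,3]. Where it does not stop transport, it replaces diffusion by subdiffusion with dynamical exponent $z=4$ [4–6], as observed in tilted optical lattices [7].

An isolated system also conserves energy. Burchards, Feldmeier, Schuckert and Knap [1] formulated the linear fluctuating hydrodynamics of this situation. They found a subdiffusive mixed mode and a diffusive pure energy mode, and tested both against a $1/N$ approximation of a bosonic chain. Nonlinear effects have been studied in fluids that also conserve momentum [8,9] and for a single conserved charge [10–13]. The latest of these works [13] names joint conservation of charge, dipole moment and energy as a next step.

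Products of conserved densities are known to give long-time tails to local observables [14–16] and branch cuts to density correlators [17,18]. When all modes are diffusive, they add only subleading corrections to the spreading of a conserved density.

In this work, we show that with dipole conservation they contribute at leading order. Section II gives a hydrodynamic argument and the corrected energy profile. In Sec. III we prove, without approximating the dynamics, a bound that applies to the Hamiltonian of Ref. [1]. In Sec. IV we prove the corrected profile in a solvable model and obtain its diffusion matrix. Section V discusses limitations and experiments. The proofs are in the appendices.

## II. Mode-coupled Hydrodynamics

Consider a chain that conserves
$$H=\sum_x h_x,\qquad Q=\sum_x n_x,\qquad P=\sum_x x\,n_x .$$
The linear theory [1] for the charge and energy densities $n,e$ is
$$\partial_t\begin{pmatrix}n\\ e\end{pmatrix}=-k^2\begin{pmatrix}k^2D_{nn}&k^2D_{ne}\\ D_{en}&D_{ee}\end{pmatrix}\begin{pmatrix}n\\ e\end{pmatrix}+\text{noise}.\tag{1}$$
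Let $\epsilon(\bar n)$ be the equilibrium energy density as a function of the filling at fixed temperature, and let $\delta n_x=n_x-\bar n$. The pure energy mode is
$$\varphi_x=h_x-\epsilon-\epsilon'\,\delta n_x .\tag{2}$$
We write $\chi=\sum_x\langle\delta n_x\delta n_0\rangle$ and $\chi_\varphi=\sum_x\langle\varphi_x\varphi_0\rangle$. For $a=\delta n,\varphi$, the structure factors $S_n,S_\varphi$ are given by $\sum_x\cos(kx)\langle a_x(t)a_0\rangle$. Equation (1) predicts
$$S_n\simeq\chi\, e^{-D_nk^4t},\qquad S_\varphi\simeq\chi_\varphi\, e^{-D_ek^2t},\tag{3}$$
with $D_e=D_{ee}$ and $D_n=D_{nn}-D_{ne}D_{en}/D_{ee}$. The real-space propagators are
$$G_n(x,t)=\int\frac{dk}{2\pi}e^{ikx-D_nk^4t},\qquad G_e(x,t)=\int\frac{dk}{2\pi}e^{ikx-D_ek^2t}.$$

The rest of this section is heuristic and is not used in the proofs.

In local equilibrium, $\varphi$ contains a term proportional to the temperature deviation and a term $\frac12\epsilon''\delta n^2$. Suppose that a local perturbation changes $\sum_x\langle\varphi_x\rangle$ by $\delta\Phi$ and $\langle(\sum_x\delta n_x)^2\rangle$ by $\delta V$. Both quantities are conserved. The excess charge covariance spreads as $\delta V\,G_n(x,t)G_n(y,t)$ over a region of size $t^{1/4}$. Heat crosses this region in a time $t^{1/2}\ll t$, so the temperature stays flat there and cannot compensate the excess. This gives
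$$\langle\varphi_x(t)\rangle\simeq\delta\Phi\,G_e(x,t)+\tfrac12\epsilon''\,\delta V\,G_n(x,t)^2 .\tag{4}$$
Both terms have height $t^{-1/2}$, and Eq. (1) contains only the first.

For the equilibrium correlator, $\delta\Phi=\chi_\varphi$ and $\delta V=\epsilon''\chi^2$, so that
$$\langle\varphi_x(t)\varphi_0\rangle\simeq\chi_\varphi\big[G_e+g\,G_n^2\big],\qquad g=\frac{(\epsilon''\chi)^2}{2\chi_\varphi}.\tag{5}$$
At fixed $k$, the second term is a tail of height $\propto|k|$ that lasts for a time $\propto k^{-4}$. It leaves the initial diffusive decay intact but dominates the area under the curve:
$$\frac1{\chi_\varphi}\int_0^\infty S_\varphi(k,t)\,dt\simeq\frac{g}{\sqrt2\,D_n|k|^3}.\tag{6}$$

## III. Model and Microscopic Bound

### A. Model

We consider a translation-invariant chain of spins or bosons. The density $h_x$ is Hermitian, has finite range and commutes with $Q$. For bosons it is a polynomial in the creation and annihilation operators. The state is the infinite-temperature ensemble $\rho\propto e^{-\kappa Q}$, and we assume $\chi,\chi_\varphi>0$. The thermodynamic limit is taken first, as specified in App. A.

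The main example is the Hamiltonian of Ref. [1],
$$H=J\sum_x\big(b^\dagger_{x-1}b_x^2b^\dagger_{x+1}+\text{h.c.}\big)+U\sum_x n_x(n_x-1).\tag{7}$$
For this model (App. A),
$$\epsilon=2U\bar n^2,\quad \chi=\bar n(\bar n+1),\quad \chi_\varphi=4(U^2+J^2)\chi^2,\quad g=\frac{2U^2}{U^2+J^2}.\tag{8}$$
Thus $g>0$ at every filling whenever $U\neq0$.

### B. Bound on Energy Relaxation

We define the integrated relaxation time of the energy mode at scale $K$ by
$$\tau(K)=\sup_{K\le|k|\le2K}\ \sup_{\lambda>0}\ \frac1{\chi_\varphi}\int_0^\infty e^{-\lambda t}S_\varphi(k,t)\,dt .\tag{9}$$
A lower bound on $\tau$ also bounds from below the area under $|S_\varphi(k,t)|$ and the peak height of the dynamic structure factor, for some $k$ in this band.

We call $\gamma(K)>0$ an *admissible charge rate* if
$$S_n(k,t)\ge\chi\,[1-\gamma(K)\,t]\qquad\text{for all }|k|\le K,\ t\ge0 .\tag{10}$$
The exponentials in Eq. (3) give $\tau=1/(D_eK^2)$ and $\gamma=D_nK^4$, so that $\tau\gamma\propto K^2$. The exact dynamics forbids this.

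**Theorem 1.** *Let $g>0$. For any admissible charge rate, as $K\to0$,*
$$\tau(K)\,\gamma(K)\ \ge\ \Big[\frac{g}{24\pi e}+o(1)\Big]\frac{K}{\ln^2K}.\tag{11}$$

No ergodicity or hydrodynamic assumption enters. The proof (App. B) uses a long-wavelength twist operator $\exp(i\sum_xf_x\delta n_x)$, as in Ref. [22]. This operator is at least as slow as the charge waves in its exponent, and its overlap with an energy wave is fixed by $\epsilon''$. The strategy descends from Mazur's bound and its quadratic extensions [19–21] and from resolvent estimates for lattice gases [23].

With dipole conservation, $\partial_tn_x=j^d_{x+1}-2j^d_x+j^d_{x-1}$. In terms of the structure factor $S_j$ of the dipole current,
$$\chi-S_n(k,t)=(2-2\cos k)^2\int_0^t dt'\int_0^{t'}dt''\,S_{j}(k,t'').$$
Hence $\gamma=\Lambda K^4$ is admissible whenever the running Green–Kubo integral of $j^d$ stays below $\chi\Lambda$ at small $k$. This is the sense in which we say that the charge is subdiffusive.

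**Corollary 2.** *Let $g>0$, and let $\gamma(K)=\Lambda K^4$ be admissible for small $K$.*

*(a) The energy relaxation time obeys*
$$\tau(K)\ge\Big[\frac{g}{24\pi e\Lambda}+o(1)\Big]\frac1{K^3\ln^2K}.$$

*(b) Suppose also that the energy mode is diffusive, in the sense that $S_\varphi(k/R,R^2t)\to\chi_\varphi e^{-D_ek^2t}$ as $R\to\infty$ for all $k,t$, with $D_e>0$. Then, with $c_0=(1800\,\pi^{5/2}e)^{-1}$,*
$$\limsup_{t\to\infty}\ t^{1/2}\langle\varphi_0(t)\varphi_0\rangle\ \ge\ \chi_\varphi\Big[\frac1{\sqrt{4\pi D_e}}+\frac{c_0\,g}{\sqrt\Lambda}\Big].\tag{12}$$

The linear theory predicts only the first term in Eq. (12). For the Hamiltonian (7) with $U\ne0$, therefore, either the charge is not subdiffusive or the Gaussian energy profile is wrong at leading order.

For reversible stochastic chains with dipole conservation, part (a) holds with no assumption on the charge and without the logarithm (App. B).

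## IV. Exact Analysis

### A. Coupled Hydrodynamics

We now establish Eqs. (4)–(6), including their coefficients, in a classical model. Each site carries a real charge $n_x$, and the energy is $H=U\sum_xn_x^2$ with $U>0$. Let $\alpha_x$ be the vector with entries $(1,-2,1)$ on the sites $x-1,x,x+1$. Independently for each $x$, at rate 3, we apply the reflection
$$n\ \mapsto\ n-\tfrac13(\alpha_x\cdot n)\,\alpha_x .\tag{13}$$
This is the correlated hop of Eq. (7), with its size chosen to conserve $H$. It also conserves $Q$ and $P$. As in harmonic chains with conservative noise [24–26], the equations for the second moments close.

In equilibrium the $n_x$ are independent Gaussians with mean $\bar n$ and variance $\chi$, where $\chi$ depends only on temperature. Hence
$$\epsilon''=2U,\qquad\varphi_x=U(\delta n_x^2-\chi),\qquad\chi_\varphi=2U^2\chi^2,\qquad g=1 .$$

**Theorem 3.** *For the chain (13), set $D_n=1$ and $D_e=4$. The following estimates hold for $t\ge1$, uniformly in $x$ and $|k|\le\pi$.*

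*(a) Take any initial state in which $M_{yz}=\langle\delta n_y\delta n_z\rangle-\chi\delta_{yz}$ has finitely many nonzero entries, of arbitrary size. Then*
$$\langle\varphi_x(t)\rangle=\delta\Phi\,G_e(x,t)+\tfrac12\epsilon''\,\delta V\,G_n(x,t)^2+O(t^{-3/4}),\tag{14}$$
*where $\delta\Phi=U\sum_yM_{yy}$ and $\delta V=\sum_{y,z}M_{yz}$.*

*(b) In equilibrium, $\langle\delta n_x(t)\varphi_0\rangle=0$ and $S_n=\chi e^{-(2-2\cos k)^2t}$. Moreover,*
$$\langle\varphi_x(t)\varphi_0\rangle=\chi_\varphi\big[G_e+G_n^2\big]+O(t^{-3/4}),\qquad S_\varphi(k,t)=\chi_\varphi e^{-4k^2t}+O(t^{-1/4}).\tag{15}$$

*(c) As $k\to0$,*
$$\frac1{\chi_\varphi}\int_0^\infty S_\varphi(k,t)\,dt=\frac1{\sqrt2\,|k|^3}+\frac1{4k^2}+O(|k|^{-1}).\tag{16}$$

The proof is in App. C. Equation (15) shows where the linear theory stops being valid. It describes each Fourier mode up to an error $t^{-1/4}$. These errors add coherently over $|k|\lesssim t^{-1/4}$ and produce a second peak in real space. Equation (16) attains the power of $K$ in Corollary 2.

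Equation (14) also shows that the initial charge and energy profiles do not determine the late-time energy profile. Take the Gaussian state with mean $\bar n$ in which $M_{01}=M_{10}=c$, with $0<|c|<\chi$, are the only nonzero entries. Both profiles are initially flat. Nevertheless, an energy peak $2Uc\,G_n^2$ develops, with the same decay exponent as an ordinary hot spot.

### B. Diffusion Matrix

The mean charge evolves independently of the energy, and $h_x-\epsilon=\varphi_x+2U\bar n\,\delta n_x$. Theorem 3 therefore fixes all entries of Eq. (1):
$$D_{nn}=1,\qquad D_{ne}=0,\qquad D_{en}=-8U\bar n,\qquad D_{ee}=4 .\tag{17}$$

Reference [1] proposes two Onsager relations between these entries and the static correlations $C_{ab}$:
$$C_{nn}D_{en}+C_{en}D_{ee}=0,\qquad C_{en}D_{nn}+C_{ee}D_{ne}=0 .$$
Here $C_{nn}=\chi$ and $C_{en}=2U\bar n\chi$. The first relation holds. The second fails for every $\bar n\neq0$, although the chain is reversible and inversion symmetric.

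The reason is that Onsager symmetry pairs the $k^4$ terms of the charge equation with $k^4$ terms of the energy equation, which Eq. (1) omits. In the present chain the omitted term $-2U\bar n k^4\delta n$ restores the symmetry. Thus $D_{ne}$ cannot in general be inferred from the other three entries.

The second peak also affects how $D_{ee}$ is measured. According to Eq. (5), the ratio of the two peaks at the origin is
$$\frac{g\,G_n(0,t)^2}{G_e(0,t)}=g\,\frac{\Gamma(5/4)^2}{\pi^2}\sqrt{\frac{4\pi D_e}{D_n}}\approx0.295\,g\sqrt{D_e/D_n},\tag{18}$$
independent of time. For the chain (13) it is $0.59$. Fitting the central value of the correlator to a diffusive law would then underestimate $D_{ee}$ by a factor of $2.5$, however late the fit is made.

## V. Discussion and Outlook

We have shown that a subdiffusive charge leaves a leading-order imprint on the pure energy mode when the equation of state is curved. For quantum Hamiltonians at infinite temperature this takes the form of the inequality (11). For the reflection chain it takes the form of the exact profile (14).

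We have not proved that the Hamiltonian (7) is subdiffusive. For that model, the profile (4) and the amplitudes in Eqs. (6) and (18) are hydrodynamic predictions. What is proved is Theorem 1 and, under its stated hypotheses, Corollary 2.

The Gaussian collapse reported in Ref. [1] was obtained in an approximation in which the propagator of the density channel stays diagonal in space. This plausibly removes the two-charge contribution.

Tilted optical lattices could test Eq. (4) during the prethermal window in which the dipole moment is conserved. A quantum gas microscope measures both the interaction energy and the number fluctuations that determine $\delta V$.

Theorem 1 extends to $d$ dimensions with $K$ replaced by $K^d$ in the numerator (App. B). If $\gamma\sim K^{z}$, then $\tau\gtrsim K^{d-z}$ up to logarithms, which exceeds the diffusive value for $d<z-2$. With quadrupole conservation and $z=6$, this includes three dimensions. Extending the bound to finite temperature and removing the logarithm for Hamiltonian dynamics remain open.

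## Appendix A: Infinite-Temperature Correlations and Overlaps

**Operator space.** We start on a ring of $L$ sites. For operators that commute with $Q$, set $(X,Y)=\langle X^\dagger Y\rangle$. Each charge sector is finite dimensional, and $\rho$ is a multiple of the identity on it. The norm is therefore invariant under left and right multiplication by charge-conserving unitaries. Moreover, $X(t)=e^{i\mathcal Lt}X$, where $\mathcal L=[H,\cdot]$ is self-adjoint. For bosons, the operators used below grow at most polynomially in $Q$, so their norms are finite.

**Thermodynamic limit.** For $a=\delta n,\varphi$, the spectral theorem gives a positive measure $\nu^L_a$ with
$$\langle a_x(t)a_0\rangle=\int e^{i(kx+\omega t)}\,\nu^L_a(dk,d\omega).$$
Its mass and second frequency moment are bounded uniformly in $L$. We fix any subsequence along which both measures converge weakly.

Static correlations have finite range, so the $k$-marginal of each limit has a smooth density. We may write the limit as $\nu_{a,k}(d\omega)\,dk/2\pi$ and define $S_a(k,t)=\int\cos(\omega t)\,\nu_{a,k}(d\omega)$. This agrees with the sum in Sec. II whenever that sum converges absolutely. Suprema over $k$ are essential suprema.

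**Static values for Eq. (7).** The occupations are geometrically distributed, with factorial moments $r!\,\bar n^r$. This gives $\epsilon$ and $\chi$. The diagonal part of $\varphi_x$ is $U[n_x(n_x-1)-4\bar nn_x+2\bar n^2]$, whose variance is $4U^2\chi^2$. Each Hermitian hopping term has variance $4J^2\chi^2$, and all cross covariances vanish. This proves Eq. (8).

**Test operators.** Fix a small $K$, and let $m$ be the number of ring momenta with $|q|\le K$, so that $m/L\to K/\pi$. Define the real functions
$$f_x=(\chi Lm)^{-1/2}\sum_{|q|\le K}e^{iqx},\qquad u_x=\chi f_x^2 .$$
Then $\sum_xu_x=1$ and $\hat u(k)\to(1-|k|/2K)_+$. Define $w$ by $\hat w=\hat u\,\mathbf 1_{|k|>K}$. As $L\to\infty$,
$$\sum_xw_xu_x=\sum_xw_x^2\to N=\frac K{12\pi},\qquad\max|\hat w|\to\tfrac12 .\tag{A1}$$
We also have $\max|w|=O(K)$, $\max|f|=O(K^{1/2})$, $\|f\|_2=O(1)$ and $\|\nabla f\|_2=O(K)$. Set
$$A=\sum_xf_x\delta n_x,\qquad B=e^{iA},\qquad O=\sum_xw_x\varphi_x .$$

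**Overlap.** Let $I$ be a finite interval containing the support of $\varphi_0$. Because $\rho$ is a product state,
$$\langle\varphi_xB\rangle=\langle B\rangle\,\Psi\big((f_{x+y})_{y\in I}\big),\qquad\Psi(\theta)=\frac{\langle\varphi_0\,e^{i\sum_{y\in I}\theta_yn_y}\rangle}{\langle e^{i\sum_{y\in I}\theta_yn_y}\rangle}.$$
The function $\Psi$ is analytic near $0$, and $\Psi(0)=0$.

When all $\theta_y$ equal $\theta$, the twist shifts $\kappa$ to $\kappa-i\theta$ on $I$. The filling becomes $\bar n_\theta=\bar n+i\chi\theta+O(\theta^2)$, and Eq. (2) gives
$$\Psi=\epsilon(\bar n_\theta)-\epsilon-\epsilon'(\bar n_\theta-\bar n)=-\tfrac12\epsilon''\chi^2\theta^2+O(\theta^3).$$

Now insert the Taylor expansion of $\Psi$ into $\sum_xw_x\Psi$.

- The linear terms vanish, because $\hat w$ and $\hat f$ have disjoint supports.
- In the quadratic terms, replacing $f_{x+y}f_{x+z}$ by $f_x^2$ costs $O(\max|w|\,\|f\|_2\|\nabla f\|_2)=O(K^2)$. What remains is $-\frac12\epsilon''\chi\sum_xw_xu_x$.
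- The remainder is $O(\max|w|\max|f|\,\|f\|_2^2)=O(K^{3/2})$.

Finally, $\langle B\rangle=\prod_x\exp[-\chi f_x^2/2+O(|f_x|^3)]=e^{-1/2}[1+O(K^{1/2})]$. For $\epsilon''\neq0$ and large $L$, we conclude that
$$|(O,B)|=\frac{|\epsilon''|\chi N}{2\sqrt e}\,\big[1+O(K^{1/2})\big].\tag{A2}$$

## Appendix B: Proof of the Bound

**The twist is slow.** Duhamel's formula reads
$$B(t)-B=i\int_0^1e^{isA(t)}\,[A(t)-A]\,e^{i(1-s)A}\,ds .$$
Unitary invariance of the norm gives $\|B(t)-B\|\le\|A(t)-A\|$.

Let $p_\lambda=\lambda^2/(\lambda^2+\mathcal L^2)$. For any $X$,
$$(X,(1-p_\lambda)X)=\frac\lambda2\int_0^\infty e^{-\lambda t}\,\|X(t)-X\|^2\,dt .$$
Consequently,
$$(B,(1-p_\lambda)B)\le(A,(1-p_\lambda)A).\tag{B1}$$

**Decomposition in frequency.** Since $\lambda\,\partial_\lambda p_\lambda=2p_\lambda(1-p_\lambda)$, we have
$$1=p_\gamma+\int_\gamma^\infty2p_\lambda(1-p_\lambda)\frac{d\lambda}\lambda .$$
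Insert this into $(O,B)$ and apply the Cauchy–Schwarz inequality. Using $\|B\|=1$, $4p_\lambda(1-p_\lambda)\le1$ and Eq. (B1), we obtain
$$|(O,B)|\le(O,p_\gamma O)^{1/2}+\int_\gamma^\infty(O,p_\lambda O)^{1/2}\,(A,(1-p_\lambda)A)^{1/2}\,\frac{d\lambda}\lambda .$$

We now let $L\to\infty$. The quadratic forms converge, because the jumps of $\hat f$ and $\hat w$ lie on a null set of the limiting measures. Dominated convergence applies to the $\lambda$ integral, since $(A,(1-p_\lambda)A)\le C_K/\lambda^2$ uniformly in $L$.

By Eq. (10) and $\chi\|f\|_2^2=1$, the limit of $(A,(1-p_\lambda)A)$ is at most $\gamma/\lambda$. The limit of $(O,p_\lambda O)$ is
$$W(\lambda)=\int\frac{dk}{2\pi}|\hat w(k)|^2\sigma(k,\lambda),\qquad\sigma(k,\lambda)=\lambda\int_0^\infty e^{-\lambda t}S_\varphi(k,t)\,dt ,$$
where $0\le\sigma(k,\lambda)\le S_\varphi(k,0)$. With Eq. (A2), this yields
$$\frac{|\epsilon''|\chi N}{2\sqrt e}\,[1+o(1)]\ \le\ W(\gamma)^{1/2}+\int_\gamma^\infty\Big(\frac{\gamma\,W(\lambda)}\lambda\Big)^{1/2}\frac{d\lambda}\lambda .\tag{B2}$$

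**Proof of Theorem 1.** Put $y=\tau\gamma$. There is nothing to prove if $y\ge1$, so assume $y<1$.

For small $K$, we have $S_\varphi(k,0)\le2\chi_\varphi$ on the support of $\hat w$. Therefore $W(\lambda)\le N\chi_\varphi\min(\lambda\tau,2)$. Splitting the integral at $\lambda=1/\tau$ bounds the right side of Eq. (B2) by
$$(N\chi_\varphi y)^{1/2}\big[1+\ln(1/y)+2\sqrt2\big].$$
Squaring and inserting $N=K/12\pi$ gives
$$y\,[4+\ln(1/y)]^2\ \ge\ \frac{gK}{24\pi e}\,[1+o(1)].$$
The left side increases on $0<y<1$. At $y=cK/\ln^2K$ it equals $cK[1+o(1)]$. This proves Eq. (11). ∎

**Proof of Corollary 2.** Part (a) is immediate.

For part (b), let $\ell$ be the left side of Eq. (12). We may assume $\ell<\infty$. Define
$$V(\lambda)=\lambda\int_0^\infty e^{-\lambda t}\langle\varphi_0(t)\varphi_0\rangle\,dt=\int\frac{dk}{2\pi}\,\sigma(k,\lambda).$$
Then $\limsup_{\lambda\to0}\lambda^{-1/2}V(\lambda)\le\sqrt\pi\,\ell$. Since $V$ is bounded, it also follows that $V(\lambda)\le C\lambda^{1/2}$ for all $\lambda>0$. Set
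$$\delta=\sqrt\pi\,\ell-\frac{\chi_\varphi}{2\sqrt{D_e}} .$$

Fix $r\ge1$ and $b>0$, and put $\lambda=r\gamma=r\Lambda K^4$. For small $K$, the window $|k|\le b\lambda^{1/2}$ is disjoint from the band $K\le|k|\le2K$. By diffusive scaling and dominated convergence, the contribution of the window to $\lambda^{-1/2}V$ tends to
$$\chi_\varphi\int_{-b}^{b}\frac{dk}{2\pi}\frac1{1+D_ek^2}.$$
This approaches $\chi_\varphi/(2\sqrt{D_e})$ as $b\to\infty$. Because $\sigma\ge0$, the band contributes at most $\delta$ in the limit. With $|\hat w|\le\frac12$, we obtain
$$\limsup_{K\to0}\lambda^{-1/2}W(\lambda)\le\delta/4,\qquad W(\lambda)\le C\lambda^{1/2}.$$

Divide Eq. (B2) by $\gamma^{1/4}$ and change variables to $r$. The integrand is bounded by a multiple of $r^{-5/4}$, so the reverse Fatou lemma gives
$$\frac{|\epsilon''|\chi}{24\pi\sqrt e\,\Lambda^{1/4}}\le\frac{\sqrt\delta}2\Big(1+\int_1^\infty r^{-5/4}dr\Big)=\frac52\sqrt\delta .$$
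Hence $\delta\ge g\chi_\varphi/(1800\,\pi^2e\sqrt\Lambda)$, which is Eq. (12). ∎

**Higher dimensions.** On $\mathbb Z^d$, use the maximum norm for $k$. Then $\hat u\to\prod_i(1-|k_i|/2K)_+$ and
$$N=\big[(2/3\pi)^d-(7/12\pi)^d\big]K^d .$$
The relative errors in Eq. (A2) are $O(K)$ and $O(K^{d/2})$. The proof of Theorem 1 is otherwise unchanged and gives $\tau\gamma\ge c_d\,g\,K^d/\ln^2K$ for small $K$.

**Reversible stochastic chains.** Consider a classical chain with finitely many states per site and $g>0$. Let its generator $\mathcal G$ consist of translation-invariant, finite-range moves with symmetric rates, each conserving charge and dipole moment.

A move changes $A$ by a bounded combination of nearby second differences of $f$. Since $|e^{iA}-e^{iA'}|\le|A-A'|$, there is a constant $\Lambda$ such that
$$(B,-\mathcal GB)\le(A,-\mathcal GA)\le C\sum_x(f_{x+1}-2f_x+f_{x-1})^2\le\Lambda K^4 .$$
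The Cauchy–Schwarz inequality gives
$$|(O,B)|^2\le(O,(\lambda-\mathcal G)^{-1}O)\,(\lambda+\Lambda K^4).$$
As $L\to\infty$, the first factor on the right is at most $N\chi_\varphi\tau$. The static overlap (A2) is unchanged. Letting $\lambda\to0$ yields
$$\tau(K)\ge\Big[\frac g{24\pi e\Lambda}+o(1)\Big]K^{-3}.$$

## Appendix C: Solution of the Reflection Chain

**Moment equations.** Let $\Delta$ be the lattice Laplacian, so that $\sum_x\alpha_x\alpha_x^T=\Delta^2$. Equation (13) gives
$$\partial_t\langle\delta n\rangle=-\Delta^2\langle\delta n\rangle,\qquad\partial_tM=-\Delta^2M-M\Delta^2+\tfrac13\sum_x(\alpha_x^TM\alpha_x)\,\alpha_x\alpha_x^T .\tag{C1}$$
Here we used that the identity matrix is stationary, because $\alpha_x\cdot\alpha_x=6$. The coefficients are bounded and of finite range, so the solutions on rings converge to those on $\mathbb Z$.

We have $\langle\varphi_x(t)\rangle=UM_{xx}(t)$. In equilibrium, the matrix $\langle\delta n_y(t)\delta n_z(t)\varphi_0\rangle$ obeys the same equation as $M$, with initial value $2U\chi^2\delta_{y0}\delta_{z0}$. Hence
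$$\langle\varphi_x(t)\varphi_0\rangle=\chi_\varphi M_{xx}(t)\qquad\text{for }M_{yz}(0)=\delta_{y0}\delta_{z0}.\tag{C2}$$
The first equation in (C1) gives $S_n$. It also gives $\langle\delta n_x(t)\varphi_0\rangle=0$, since this correlator vanishes at $t=0$.

**Fourier transform.** Write $\langle\cdot\rangle_q=\int_{-\pi}^{\pi}(\cdot)\,dq/2\pi$ and $s(q)=2-2\cos q$. Let $\hat M(q)=\sum_{y,z}M_{yz}e^{-iqy-i(k-q)z}$, so that $\langle\hat M\rangle_q$ is the Fourier transform of $M_{xx}$ at wave number $k$. Define
$$\Omega=s(q)^2+s(k-q)^2,\qquad v=s(q)s(k-q),\qquad\zeta=\Omega-2v=4s(k)\sin^2(q-k/2).$$
These satisfy $\langle v\rangle_q=6-s(k)$ and $\langle\zeta\rangle_q=2s(k)$. Equation (C1) becomes
$$\partial_t\hat M=-T_k\hat M,\qquad T_kF=\Omega F-\tfrac13v\,\langle vF\rangle_q .$$
The operator $T_k$ is bounded and self-adjoint. It is nonnegative, because $v\ge0$ and
$$\tfrac13|\langle vF\rangle_q|^2\le\tfrac13\langle v\rangle_q\langle v|F|^2\rangle_q\le\langle\Omega|F|^2\rangle_q .$$

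**Exact resolvent.** Let $X=(\lambda+T_k)^{-1}\hat M_0$, where $\hat M_0$ is the initial datum, and let $Y=\langle vX\rangle_q$. Then
$$X=\frac{\hat M_0+vY/3}{\lambda+\Omega}.$$
Set $\eta=(\lambda+\zeta)/(\lambda+\Omega)$, so that
$$\frac{2v}{\lambda+\Omega}=1-\eta,\qquad2v\eta=(\lambda+\zeta)(1-\eta).$$
Multiplying the equation for $X$ by $v$ and averaging gives $YZ=6\langle(1-\eta)\hat M_0\rangle_q$, where
$$Z=\lambda+4s(k)-\langle(\lambda+\zeta)\eta\rangle_q .$$
Therefore
$$\langle X\rangle_q=\Big\langle\frac{\hat M_0}{\lambda+\Omega}\Big\rangle_q+\mathcal H,\qquad\mathcal H=\frac{\langle1-\eta\rangle_q\,\langle(1-\eta)\hat M_0\rangle_q}{Z}.\tag{C3}$$
The first term describes two freely subdiffusing charges. The second contains the heat mode.

**Uniform estimate.** Let $\mu=\sum_yM_{yy}(0)$ and $\vartheta=|\lambda|^{1/4}+|k|$. We claim that, for all $|k|\le\pi$ and all $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$,
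$$\Big|\mathcal H-\frac\mu{\lambda+4k^2}\Big|\le\frac{C\,\vartheta}{|\lambda|+k^2}.\tag{C4}$$

In this sector, $|\lambda+a|\ge c(|\lambda|+a)$ for every $a\ge0$. Choose the integration variable $p=q-k/2\in[-\pi,\pi]$. Then $\Omega\ge c(p^4+k^4)$ and $\zeta\le4k^2p^2$, so
$$\langle|\eta|\rangle_q\le C\int_{-\infty}^\infty\frac{|\lambda|+k^2p^2}{|\lambda|+p^4+k^4}\,dp\le C\vartheta .$$
Since $\hat M_0$ is bounded and $\langle\hat M_0\rangle_q=\mu+O(k)$, the numerator of $\mathcal H$ is $\mu+O(\vartheta)$ for small $\vartheta$. The denominator is $Z=(\lambda+4k^2)[1+O(\vartheta)]$. This proves Eq. (C4) for $\vartheta$ below a small constant $\vartheta_0$. Two regions remain.

1. Let $|k|\ge\vartheta_0/2$ and $|\lambda|\le\lambda_0$. At $\lambda=0$ we have $0\le\eta\le1$, and thus $Z\ge4s(k)-\langle\zeta\rangle_q=2s(k)$. Since $\Omega$ is bounded away from zero, $Z$ is uniformly Lipschitz in $\lambda$. For small enough $\lambda_0\le(\vartheta_0/2)^4$, the left side of Eq. (C4) is therefore bounded, while $\vartheta/(|\lambda|+k^2)$ is bounded below.
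2. Let $|\lambda|\ge\lambda_0$. By Eq. (C3), $\mathcal H$ is a difference of resolvent matrix elements of the nonnegative operators $T_k$ and $\Omega$. The left side of Eq. (C4) is thus $O(1/|\lambda|)$, which suffices.

**Proof of Theorem 3(a).** We invert the Laplace transform along the arc $|\lambda|=1/t$, $|\arg\lambda|\le3\pi/4$, continued by the two rays $\arg\lambda=\pm3\pi/4$. On this contour,
$$\int|e^{\lambda t}|\,|\lambda|^{-\beta}\,|d\lambda|=C_\beta\,t^{\beta-1}.$$
The $k$ integral of the right side of Eq. (C4) is at most
$$C\big[|\lambda|^{-1/4}+\ln(1+\pi^2/|\lambda|)\big]\le C'|\lambda|^{-1/4}.$$
Hence $\mathcal H$ contributes $\mu\,G_e(x,t)+O(t^{-3/4})$ to $M_{xx}(t)$, uniformly in $x$.

The first term of Eq. (C3) contributes exactly
$$\sum_{y,z}M_{yz}(0)\,\mathcal K_t(x-y)\,\mathcal K_t(x-z),\qquad\mathcal K_t(x)=\big\langle e^{iqx-s(q)^2t}\big\rangle_q .$$
Since $s(q)^2=q^4+O(q^6)$ and $s(q)^2\ge cq^4$, we have $\mathcal K_t=G_n+O(t^{-3/4})$ uniformly in $x$. Also $G_n=O(t^{-1/4})$ and $\partial_xG_n=O(t^{-1/2})$. The contribution is therefore $\delta V\,G_n^2+O(t^{-3/4})$. Multiplying both contributions by $U$ gives Eq. (14).

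**Proof of Theorem 3(b).** The real-space formula follows from part (a) and Eq. (C2).

For $S_\varphi$, take $\hat M_0=1$. The first term of Eq. (C3) inverts to $\langle e^{-\Omega t}\rangle_q=O(t^{-1/4})$. The error in Eq. (C4) is at most $C(|\lambda|^{-3/4}+|\lambda|^{-1/2})$, which inverts to $O(t^{-1/4})$.

**Proof of Theorem 3(c).** Since $T_k\ge0$, the function $S_\varphi(k,t)$ is nonnegative. By monotone convergence, its time integral is $\chi_\varphi$ times the limit $\lambda\downarrow0$ of Eq. (C3) with $\hat M_0=1$. Equation (C4) gives $\mathcal H=1/(4k^2)+O(|k|^{-1})$.

In the first term, we replace $\Omega$ by $(p+k/2)^4+(p-k/2)^4$. The resulting error is at most $C\int(p^2+k^2)/(p^4+k^4)\,dp=O(|k|^{-1})$. Rescaling $p$ by $|k|$ gives
$$\Big\langle\frac1\Omega\Big\rangle_q=\frac1{|k|^3}\int_{-\infty}^\infty\frac{dp}{2\pi}\,\frac1{2p^4+3p^2+1/8}+O(|k|^{-1})=\frac1{\sqrt2\,|k|^3}+O(|k|^{-1}).$$
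This proves Eq. (16). ∎
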